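\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand{\p}{\bar\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Div}{div}

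\begin{document}

\title[Non-vanishing theorems for the half-kernel]
{Non-vanishing theorems for the half-kernel of the Dolbeault--Dirac operator
and the Kodaira--Spencer problem in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the values taken by the Hodge number $h^{0,1}$ of a closed almost
complex four-manifold when the Hermitian metric varies. For every non-integrable almost
complex structure, these are all the integers allowed by the index theorem. In
particular, $h^{0,1}$ is unbounded. Thus the Hodge numbers are independent of the metric
if and only if the structure is integrable, which answers the question of Kodaira and
Spencer for every almost complex structure in dimension four.

The theorem holds for forms with values in a line bundle. As an application we show
that, in dimension four, the Borthwick--Uribe--Braverman vanishing theorem for the
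half-kernel of the Dolbeault--Dirac operator is uniform in the metric only in the
holomorphic case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

On a compact complex manifold, the $\p$-harmonic forms of type $(p,q)$ represent a sheaf
cohomology group. Hence the dimension $h^{p,q}$ of the space of such forms does not
depend on the Hermitian metric. The operator $\p$ and the numbers $h^{p,q}$ are still
defined if the manifold is only almost complex, although then $\p^2\ne0$. Kodaira and
Spencer asked whether these numbers remain independent of the metric. The question is
Problem~20 in Hirzebruch's list of 1954 \cite{Hi}.

The first counterexamples were found by Holt and Zhang \cite{HZ1,HZ2}. They computed
$h^{0,1}$ by Fourier analysis for families of invariant structures on the
Kodaira--Thurston manifold, and found that it varies with the metric, even among almost
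K\"ahler metrics. Tardini and Tomassini \cite{TT} showed that $h^{1,1}$ may vary as well,
and Holt \cite{Ho} proved that on a four-manifold $h^{1,1}$ always equals $b^-$ or
$b^-+1$. These works leave open for which almost complex structures the Hodge numbers
depend on the metric, and which values $h^{0,1}$ can take.

In dimension four, $h^{0,1}$ is the dimension of a half-kernel of the Dolbeault--Dirac
operator. For this half-kernel, some of the theory of complex manifolds does survive.
Borthwick and Uribe \cite{BU} extended the Kodaira vanishing theorem to almost K\"ahler
manifolds. Braverman \cite{Br} proved that the half-kernel vanishes after twisting by a
large power of any line bundle whose curvature is symplectic and defines the given
orientation. He also raised the problem of estimating the power needed. In the holomorphic
case this power does not depend on the metric.

In this paper we show that in dimension four nothing of this kind holds uniformly in the
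metric unless $\p^2=0$. Let $\LL$ be a line bundle with a Hermitian connection over a
closed connected almost complex four-manifold. Our main result (Theorem~\ref{T:main})
states that {\em if $\p^2\neq0$ on sections of $\LL$, then every integer allowed by the
index theorem is equal to $h^{0,1}(\LL)$ for some Hermitian metric}. Arbitrarily large
values are obtained by changing a given metric in an arbitrarily small ball. It follows
(Corollary~\ref{C:KS}) that {\em an almost complex structure on a closed four-manifold
is integrable if and only if its Hodge numbers are independent of the metric, and if and
only if they are bounded}. It also follows (Corollary~\ref{C:uniform}) that {\em the
power in the vanishing theorem can be chosen independently of the metric only for a
holomorphic line bundle over a complex surface}.

Metrics with harmonic spinors are usually produced by diffeomorphisms or by connected
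sums \cite{Hit,Ba}. Neither is available when the almost complex structure is fixed.
Our proof passes instead through bounded measurable metrics. For these the operator is
still Fredholm, but unique continuation may fail. Near any point where $\p^2\ne0$ we
construct such a metric with a solution of {\em compact support}. Many disjoint copies of
this construction give a large kernel, and a degree argument allows us to smooth the
metric with exact control of the kernel.

Several ideas are borrowed. A cascade of increasing frequencies was used to violate
unique continuation by Pli\'s \cite{Pl} and Miller \cite{Mi}, and to produce compactly
supported solutions by Filonov \cite{Fi}. We use convex integration and the inversion of
underdetermined operators by differential operators, both due to Gromov \cite{Gr}. The
smoothing step follows the stability method of Colin de Verdi\`ere \cite{CdV}.

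\subsection*{Contents}
In Section~\ref{S:prelim} we fix the notation and extend the Dolbeault--Dirac operator to
measurable metrics.

In Section~\ref{S:main} we state the main theorem and its applications.

In Section~\ref{S:proof} we deduce the theorem from two statements,
Propositions~\ref{P:cell} and \ref{P:generic}.

Sections~\ref{S:ineq}--\ref{S:cell} contain the proof of Proposition~\ref{P:cell}, which
provides the solutions with compact support.

In Section~\ref{S:generic} we prove Proposition~\ref{P:generic}, which excludes unwanted
solutions.

\section{The Dolbeault--Dirac operator in dimension four}\label{S:prelim}

Throughout the paper $(M,J)$ is a closed connected almost complex manifold of real
dimension four. We fix a Hermitian line bundle $\LL$ over $M$ with a Hermitian connection
$\nabla$ of curvature $F^\LL$. Hermitian products are linear in the first argument.

\subsection{The operator $\p$}
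Let $\A^{0,q}$ be the space of $(0,q)$-forms with values in $\LL$. Let
$\p:\A^{0,q}\to\A^{0,q+1}$ be the corresponding component of the covariant exterior
derivative. For $f\in\A^{0,0}$,
\begin{equation}\label{E:dbar2}
   \p^2f=\N(\nabla^{1,0}f)+(F^\LL)^{0,2}f .
\end{equation}
Here $\N:\Lambda^{1,0}\to\Lambda^{0,2}$, $\N\beta=-(d\beta)^{0,2}$, is the Nijenhuis
tensor. We call a point {\em non-integrable} if $\N$ or $(F^\LL)^{0,2}$ is non-zero there.
By the Newlander--Nirenberg theorem, there are no such points exactly when $M$ is a
complex surface and $\p$ is a holomorphic structure on $\LL$.

\subsection{Hodge numbers and the half-kernel}
For a Hermitian metric $g$ on $M$, let $h^{0,q}_g(\LL)$ be the dimension of
$\Ker\p\cap\Ker\p^*$ in $\A^{0,q}$. The numbers $h^{0,0}(\LL)$ and $h^{0,2}(\LL)$ are the
dimensions of a kernel and of a cokernel of $\p$, so they do not depend on $g$. The
number $h^{0,1}_g(\LL)$ is the dimension of the kernel of the Dolbeault--Dirac operator
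$\sqrt2(\p+\p^*)$ on forms of odd degree. The index of this operator on forms of even
degree is
\[
   \chi=\int_M e^{c_1(\LL)}\operatorname{Td}(M,J).
\]

\subsection{Metrics as weights}\label{SS:weights}
Fix a Hermitian metric $g_0$. From now on all norms and adjoints refer to $g_0$. Set
\[
   P=\p:\A^{0,0}\to\A^{0,1},\qquad Q=\p^*:\A^{0,2}\to\A^{0,1}.
\]
Then $Q^*P=\p^2$ has order at most one. Define the symbols $\bp,\bq$ by
$[P,\varphi]=\bp(d\varphi)$ and $[Q,\varphi]=\bq(d\varphi)$. For a complex covector $\eta$,
\[
   \bp(\eta)=\eta^{0,1}\wedge\,,\qquad \bq(\eta)=-\big((\bar\eta)^{0,1}\wedge\big)^* .
\]
In local frames of $\LL$ and $\Lambda^{0,2}\otimes\LL$ we regard them as vectors in
$\Lambda^{0,1}\otimes\LL$. The vector $\bq(\eta)$ is orthogonal to $\bp(\bar\eta)$, and
it is the image of $\eta^{1,0}$ under a complex linear isomorphism. For real $\eta\ne0$,
the vectors $\bp(\eta),\bq(\eta)$ form an orthogonal basis.

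The $L^2$-product on $\A^{0,1}$ defined by another Hermitian metric $g$ has the form
$\int\la\sigma\alpha,\alpha'\ra$, where $\sigma$ is a positive endomorphism of
$\Lambda^{0,1}\otimes\LL$. If $g$ has eigenvalues $\lambda_1,\lambda_2$ with respect to
$g_0$, then $\sigma$ has eigenvalues $\lambda_2,\lambda_1$. Hence $g\mapsto\sigma$ is a
bijection onto the set of smooth positive endomorphisms.

A {\em weight} is a measurable Hermitian endomorphism $\sigma$ of
$\Lambda^{0,1}\otimes\LL$ such that $C^{-1}\le\sigma\le C$ for some $C$. It defines a
bounded operator
\[
   \D_\sigma:H^1\big(M,\LL\oplus(\Lambda^{0,2}\otimes\LL)\big)\to
   L^2(M,\Lambda^{0,1}\otimes\LL),\qquad \D_\sigma(f,s)=\sigma Pf-Qs .
\]
The orthogonal complement of its image is
\[
   \Hh_\sigma=\{\alpha\in L^2:\ Q^*\alpha=0,\ P^*\sigma\alpha=0\}.
\]
If $\sigma$ corresponds to a smooth metric $g$, then $\dim\Hh_\sigma=h^{0,1}_g(\LL)$.

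On an open set where $\sigma$ is smooth, $\D_\sigma$ is elliptic, and the elements of
$\Hh_\sigma$ are annihilated by an operator of Laplace type. By Aronszajn's theorem
\cite{Ar}, they have the unique continuation property on any connected set of this kind.

\begin{Lem}\label{L:fredholm}
For every weight $\sigma$, the operator $\D_\sigma$ is Fredholm of index $\chi$, and
\begin{equation}\label{E:garding}
   \|u\|_{H^1}\le C\big(\|\D_\sigma u\|+\|u\|\big),
\end{equation}
where $C$ depends only on the upper and lower bounds for $\sigma$.
\end{Lem}

\begin{proof}
For $u=(f,s)$ we have
$\int\la\sigma Pf,Pf\ra=\int\la\D_\sigma u,Pf\ra+\int\la s,Q^*Pf\ra$. The last term is
at most $C\|s\|\,\|f\|_{H^1}$. Since the symbol of $P$ is injective, this gives the
estimate for $f$. The estimate for $s$ follows from $Qs=\sigma Pf-\D_\sigma u$. Thus
$\D_\sigma$ is semi-Fredholm, and its index is constant on the segment joining $\sigma$
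to $1$.
\end{proof}

\subsection{Scalar operators of first order}\label{SS:scalar}
Let $T=Y+b$, where $Y$ is a complex vector field and $b$ is a complex function on a
manifold $X$ with a volume density. Define operators on real functions by
\[
   A_1w=\IM Tw,\qquad A_2w=\IM T(iw).
\]
Let $A_I$ run over $A_1,A_2$ and their iterated commutators. These are real operators of
order at most one, and each has the form $A_1B_1+A_2B_2$. Hence, for finitely many real
functions $\gamma_I$,
\begin{equation}\label{E:R}
   \sum_I A_I(\gamma_Iw)=\IM T(\R w),
\end{equation}
where the differential operator $\R$ is a complex polynomial in $A_1,A_2,\gamma_I$.

Real operators of first order are sections of $TX\oplus\RR$. We say that $T$ is
{\em full} at a point if the formal adjoints $A_I^*$ span the fiber of this bundle there.
This property is stable under $C^\infty$-small perturbations. On the set where $T$ is
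full we can solve $\sum\gamma_IA_I^*=1$, and then
\begin{equation}\label{E:inverse}
   \IM T(\R w)=w .
\end{equation}

The vector fields $\RE(\beta Y)$, with $\beta$ a complex function, are called
{\em horizontal}. An {\em orbit} of $T$ is a maximal set of points which can be joined to
each other by chains of integral curves of horizontal fields. By Sussmann's theorem
\cite{Su}, orbits are immersed submanifolds, and all iterated brackets of horizontal
fields are tangent to them. In particular, a connected open set on which these brackets
span the tangent space lies in a single orbit.

Our main example is the following. For a section $f$ of $\LL$, put
\begin{equation}\label{E:Tf}
   T_fs=\la Qs,Pf\ra .
\end{equation}
In a frame of $\Lambda^{0,2}\otimes\LL$, this is an operator of the above type. Where
$Pf\ne0$, its vector field is non-zero and of type $(1,0)$. There we denote by $\Pi$ the
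orthogonal projection onto $(Pf)^\perp$. If $T_fs$ is real and positive, then
\begin{equation}\label{E:sigma}
   \sigma=\frac{\la\,\cdot\,,Qs\ra\, Qs}{T_fs}+\Pi
\end{equation}
is a positive endomorphism satisfying $\sigma Pf=Qs$. Below, an inequality for a complex
function always includes the assertion that the function is real.

\section{Non-vanishing theorems and their applications}\label{S:main}

\subsection{The values of $h^{0,1}$}
For an open set $V\subset M$ define
\[
   K_V=\{(f,s)\in\Ker\D_1:\ Pf=0\text{ on }V\},\qquad
   m_V=\max(0,\dim K_V-\chi).
\]
If $\sigma=1$ outside $V$, then $K_V\subset\Ker\D_\sigma$. Therefore
\begin{equation}\label{E:lower}
   \dim\Hh_\sigma\ge m_V .
\end{equation}
Note that $\dim K_M=h^{0,0}(\LL)+h^{0,2}(\LL)$. Our main result says that
\eqref{E:lower} is the only restriction.

\begin{Thm}\label{T:main}
Let $(M,J)$ be a closed connected almost complex four-manifold, and let $\LL$ be a
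Hermitian line bundle with a Hermitian connection. If $\p^2\neq0$ on sections of $\LL$,
then the values of $h^{0,1}_g(\LL)$, for smooth Hermitian metrics $g$, are exactly the
integers
\[
   m\ \ge\ \max\big(0,\ h^{0,0}(\LL)+h^{0,2}(\LL)-\chi\big).
\]
More generally, let $g_0$ be any Hermitian metric and let $V$ be an open set containing a
non-integrable point. The values of $h^{0,1}_g(\LL)$, for smooth Hermitian metrics equal
to $g_0$ outside a compact subset of $V$, are exactly the integers $m\ge m_V$. They include
every $m\ge h^{0,1}_{g_0}(\LL)$.
\end{Thm}

The theorem is proved in Section~\ref{S:proof}.

\subsection{The scheme of the proof}
In view of \eqref{E:sigma}, we look for compactly supported sections $f,s$ with
\[
   T_fs\ \ge\ c\,(|Pf|^2+|Qs|^2).
\]
Since $\int T_fs=\int\la s,\p^2f\ra$, there are no non-trivial solutions if $\p^2=0$. If
$\p^2\ne0$, then $Pf$ can have a zero at which the vector field of $T_f$ points inwards
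from all sides. Near such a zero there is a compactly supported $s$ with $T_fs\ge0$ and
$T_fs\not\equiv0$. We spread this positivity along the orbits of $T_f$. Near the boundary
of the support, $f$ and $s$ decay through a sequence of modes whose frequencies double,
and this keeps $c$ bounded away from zero.

\subsection{The Kodaira--Spencer problem}
Take for $\LL$ the trivial bundle with the trivial connection. Theorem~\ref{T:main} and the
Dolbeault theorem give the following.

\begin{Cor}\label{C:KS}
For an almost complex structure $J$ on a closed connected four-manifold, the following
conditions are equivalent:
\begin{enumerate}
\item $J$ is integrable;
\item all Hodge numbers $h^{p,q}_g$ are independent of the Hermitian metric $g$;
\item $h^{0,1}_g$ is a bounded function of $g$.
\end{enumerate}
\end{Cor}

\subsection{Large powers of a line bundle}
Suppose that $iF^\LL$ is symplectic and defines the same orientation as $J$. It is shown
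in \cite[\S4]{Br} that the $\operatorname{spin}^c$ Dirac operator $D_k$ twisted by $\LL^k$
satisfies $\|D_k\alpha\|^2\ge(ck-C)\|\alpha\|^2$ on forms of odd degree, with $c>0$. The
Dolbeault--Dirac operator differs from $D_k$ by an endomorphism independent of $k$. Hence
\begin{equation}\label{E:vanish}
   h^{0,1}_g(\LL^k)=0\qquad\text{for}\quad k\ge k_0(g).
\end{equation}

\begin{Cor}\label{C:uniform}
The number $k_0$ in \eqref{E:vanish} can be chosen independently of $g$ if and only if $J$
is integrable and $F^\LL$ has type $(1,1)$. In all other cases
$\sup_g h^{0,1}_g(\LL^k)=\infty$ for every $k\ge1$.
\end{Cor}

Indeed, the set of non-integrable points is the same for all $\LL^k$, $k\ge1$. If it is
empty, then $h^{0,1}_g(\LL^k)$ does not depend on $g$.

\begin{Rem}
The change of the metric in Theorem~\ref{T:main} has small support but is not small, and
the new metric need not be almost K\"ahler. The proof uses dimension four in an essential
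way, through \eqref{E:sigma}. We make no claim in higher dimensions.
\end{Rem}

\section{Proof of the non-vanishing theorem}\label{S:proof}

\subsection{Cells}\label{SS:cells}
A {\em cell} is a quadruple $(\Omega,\sigma,f,s)$. Here $\Omega$ is the interior of a closed
tubular neighborhood of an embedded two-torus, and consists of non-integrable points.
The weight $\sigma$ is defined and smooth on $\Omega$, and $f\in\A^{0,0}$, $s\in\A^{0,2}$
are smooth sections over $M$ which vanish outside $\Omega$. We require three conditions.
\begin{enumerate}
\item[(C1)] $\sigma Pf=Qs$ on $\Omega$, and $Pf$ has only finitely many zeros in $\Omega$.
\item[(C2)] $T_f$ is full, in some local frame, at some point where $Pf\ne0$.
\item[(C3)] For every $C$ and every neighborhood of $\partial\Omega$, there is a smooth
pair $(f',s')$ supported in this neighborhood such that
\[
   \|\Pi Pf'\|_{L^2(\Omega)}>C\,\|\D_\sigma(f',s')\|_{L^2(\Omega)} .
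\]
\end{enumerate}
The weight is bounded above and below, but it need not extend continuously to
$\partial\Omega$.

\begin{Prop}\label{P:cell}
Every neighborhood of a non-integrable point contains the closure of a cell.
\end{Prop}

The proof is completed in Section~\ref{S:cell}.

\subsection{Configurations}
Let $V$ be as in Theorem~\ref{T:main}. A {\em configuration} consists of a weight $\sigma$
on $M$ and of cells $(\Omega_i,\sigma|_{\Omega_i},f_i,s_i)$, $i=1,\dots,N$, with disjoint
closures contained in $V$. We require that outside the cells $\sigma$ agree with a smooth
weight on $M$ which equals $1$ outside a compact subset of $V$. Configurations exist for
every $N$ by Proposition~\ref{P:cell}. Let $E\subset\Ker\D_\sigma$ be the
$N$-dimensional space spanned by the pairs $(f_i,s_i)$.

\begin{Prop}\label{P:generic}
For every $N>\max(0,\chi)$ there is a configuration of $N$ cells such that
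\begin{enumerate}
\item[(a)] no non-zero element of $\Hh_\sigma$ vanishes on a non-empty open set;
\item[(b)] $\Ker\D_\sigma=K_V\oplus E$.
\end{enumerate}
\end{Prop}

The proposition is proved in Section~\ref{S:generic}.

\subsection{Proof of Theorem~\ref{T:main}}
By \eqref{E:lower}, it suffices to realize a given $m\ge m_V$. Take a configuration as in
Proposition~\ref{P:generic} and write $\Hh=\Hh_\sigma$. We choose $N$ so large that
\[
   h:=\dim\Hh=\dim K_V+N-\chi\ \ge\ m .
\]

Let $K'$ be a closed complement of $\Ker\D_\sigma$. For a weight $\sigma'$ equal to $1$
outside $V$, consider the operator of index zero
\[
   \G_{\sigma'}:K'\oplus\Hh\to L^2,\qquad (u,\alpha)\mapsto\D_{\sigma'}u+\alpha .
\]
It is invertible for $\sigma'=\sigma$. Whenever it is invertible, let
$\Theta(\sigma'):E\to\Hh$ be the second component of $\G_{\sigma'}^{-1}\D_{\sigma'}|_E$.
Since $\D_{\sigma'}$ annihilates $K_V$, property (b) gives
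\begin{equation}\label{E:rank}
   \dim\Hh_{\sigma'}=h-\operatorname{rank}\Theta(\sigma').
\end{equation}

We have $\Theta(\sigma)=0$. The derivative of $\Theta$ at $\sigma$ in the direction of a
Hermitian endomorphism $w$ sends $(f_i,s_i)$ to the orthogonal projection of $wPf_i$ to
$\Hh$. We claim that these projections, for smooth $w$ with compact support in
$\Omega_i$, fill $\Hh$. Suppose that $\alpha\in\Hh$ and $\RE\int\la wPf_i,\alpha\ra=0$ for
all such $w$. At a point where $Pf_i\ne0$, the vector $wPf_i$ is an arbitrary vector whose
product with $Pf_i$ is real. Hence $\alpha=i\tau Pf_i$ there, with $\tau$ real. The
equation $Q^*\alpha=0$ now says that $\int\tau\,T_{f_i}s=0$ for all $s$ with compact
support in $\{Pf_i\neq0\}$. By (C2) and \eqref{E:inverse}, $\tau$ vanishes on an open set.
So $\alpha=0$ by (a), which proves the claim.

The cells are disjoint. Hence there is a finite-dimensional real space of smooth Hermitian
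endomorphisms with compact support in $\bigcup\Omega_i$, which the derivative of $\Theta$
maps isomorphically onto $\operatorname{Hom}(E,\Hh)$. Let $W$ be a small closed ball about
the origin in this space. Then $w\mapsto\Theta(\sigma+w)$ is a diffeomorphism of $W$ onto a
neighborhood of zero. The inequality $m\ge m_V$ means that $h-m\le\min(h,N)$. So the
interior of this neighborhood contains an operator $\Theta_0$ of rank $h-m$.

By mollification, choose smooth weights $\sigma_j$ which converge to $\sigma$ almost
everywhere, have common upper and lower bounds, and equal $1$ outside a compact subset of
$V$. We take $W$ so small that all $\sigma_j+w$ have common bounds too. We claim that
$\Theta(\sigma_j+w)$ is defined on $W$ for large $j$, and converges uniformly to
$\Theta(\sigma+w)$.

Let $w_j\to w$ in $W$ and put $\G_j=\G_{\sigma_j+w_j}$. Multiplication by $\sigma_j+w_j$
converges strongly in $L^2$ to multiplication by $\sigma+w$. Suppose that
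$\G_j(u_j,\alpha_j)\to0$ along a subsequence, where $(u_j,\alpha_j)$ are unit vectors.
Every weak limit of these vectors lies in $\Ker\G_{\sigma+w}=0$. Thus $\alpha_j\to0$ and
$u_j\to0$ in $L^2$. By \eqref{E:garding}, $u_j\to0$ in $H^1$, which is a contradiction.
Hence the $\G_j$ have uniformly bounded inverses for large $j$, and these converge
strongly to $\G_{\sigma+w}^{-1}$. Since $W$ is compact and $\dim E<\infty$, the claim
follows.

By the homotopy invariance of the Brouwer degree, for large $j$ there is $w\in W$ with
$\Theta(\sigma_j+w)=\Theta_0$. The weight $\sigma_j+w$ is smooth. By \eqref{E:rank}, the
corresponding metric has $h^{0,1}_g(\LL)=m$. \hfill$\square$

\section{A differential inequality}\label{S:ineq}

In this section $T=Y+b$ is an arbitrary operator as in Subsection~\ref{SS:scalar}. We show
that an error in the inequality $Ts\ge0$ can be moved along an orbit. The argument is in
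the spirit of Bony's propagation of maxima \cite{Bo}.

\begin{Lem}\label{L:lens}
Let $X=[-1,l]\times\Sigma$, where $\Sigma$ is compact, and let $\psi$ be the first
coordinate. Suppose that $Y=\partial_\psi+iY_2$, where $Y_2$ is real and $Y_2\psi=0$. Let
$S(\psi)$ be a smooth non-decreasing function which vanishes for $\psi\le0$. Then there is a
smooth real function $v$, vanishing for $\psi\le0$, such that $T(S+iv)$ is real and
\[
   |T(S+iv)-S'|\le C\|b\|_{C^1}\,S .
\]
The constant $C$ depends only on $X$ and on bounds for $Y_2$ and $\|b\|_{C^1}$. If
$b\to0$ in $C^\infty$, then so does $v$.
\end{Lem}

\begin{proof}
Write $b=b_1+ib_2$. Solve the ordinary differential equation
$\partial_\psi v+b_1v+b_2S=0$ with $v=0$ for $\psi\le0$. Then
$T(S+iv)=S'-Y_2v+b_1S-b_2v$. The function $v$ and its first derivatives along $\Sigma$ are
bounded by $C\|b\|_{C^1}\int_0^\psi S$, and $\int_0^\psi S\le lS(\psi)$.
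\end{proof}

\begin{Prop}\label{P:move}
Suppose that an open set $U\subset X$ meets every orbit of $T$. Then for every
$e\in C_c^\infty(X,\CC)$ there are $s\in C_c^\infty(X,\CC)$ and $e'\in C_c^\infty(U,\CC)$
such that
\[
   e+Ts-e'\ge0 .
\]
\end{Prop}

\begin{proof}
Let $U'\supset U$ be the open set of points having a neighborhood such that the conclusion
holds for all $e$ supported in it. By a partition of unity, the conclusion holds for all
$e\in C_c^\infty(U')$. It remains to show that if an integral curve of a horizontal field
ends in $U'$, then it begins in $U'$.

We may assume that the curve is an embedded arc. Choose coordinates $(x_1,x')$ near it in
which the field is $\partial_1$ and the arc is $[0,l]\times\{0\}$. Set
\[
   \psi=x_1+\eps-|x'|^2/\eps^2,\qquad Z=\{\psi\ge0,\ x_1\le l\}.
\]
For small $\eps$ the set $Z$ lies in the chart, and $Z\cap\{x_1\ge l-\eps\}\subset U'$.
Since $\partial_1\psi=1$, the function $Y\psi$ has no zeros. Replacing $T$ by
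$T\circ(Y\psi)^{-1}$, we may assume that $Y\psi=1$. Extend $T$ from a neighborhood of $Z$
to the whole coordinate space, keeping $Y\psi=1$, so that $T=\partial_1$ outside a compact
set. The flow of $\RE Y$ then gives coordinates as in Lemma~\ref{L:lens} on a region
containing $Z$.

Apply the lemma with $S=e^{-\lambda/\psi}$ for $\psi>0$. For large $\lambda$ we obtain a
function $s_0$ which vanishes for $\psi\le0$ and satisfies $Ts_0>0$ on
$Z\cap\{\psi>0\}$. Now let $e$ be supported in $\{\psi>\eps/2,\ x_1<l-\eps\}$. The equation
$\IM(e+T(iv))=0$ is an ordinary differential equation for a real function $v$. Solve it
with $v=0$ for $\psi\le\eps/2$. For large $\Lambda$, the function $s_1=iv+\Lambda s_0$
satisfies $e+Ts_1\ge0$ on $Z$.

Let $\vartheta(x_1)\ge0$ equal $1$ for $x_1\le l-\eps$ and $0$ for $x_1\ge l-\eps/2$. Then
\[
   e+T(\vartheta s_1)-(Y\vartheta)s_1=\vartheta\,(e+Ts_1)\ge0,
\]
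and $(Y\vartheta)s_1\in C_c^\infty(U')$. Hence the conclusion holds for $e$, and the origin
belongs to $U'$.
\end{proof}

\section{The solution near the boundary of a cell}\label{S:collar}

Non-integrability is not used in this section.

\subsection{A two-dimensional model}
On the cylinder $\RR\times(\RR/2\pi\ZZ)$ with coordinates $x,y$, put
$\{s,f\}=s_xf_y-s_yf_x$. We consider the operator $s\mapsto i\{s,\bar f\}$. Its vector
field is divergence-free, and its horizontal fields are the combinations of the
Hamiltonian fields of $\RE f$ and $\IM f$.

Call $f$ {\em generic} if, as a map to $\RR^2$, it has only folds and cusps as
singularities. By Whitney's theorem \cite{Wh}, this can be achieved by an arbitrarily
small perturbation near the critical set. The normal forms $(x,y^2)$ and $(x,y^3+xy)$ show
that, for generic $f$, the brackets of at most three horizontal fields span the tangent
space at every point.

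\begin{Lem}\label{L:double}
There are $R>0$ and smooth functions $f_*,s_*$ on the cylinder such that $f_*$ is generic,
$i\{s_*,\bar f_*\}>0$, and
\[
   f_*=s_*=e^{-(x+iy)}\quad\text{for }x\le-R,\qquad
   f_*=s_*=e^{-2(x+iy)}\quad\text{for }x\ge R .
\]
\end{Lem}

\begin{proof}
Choose a generic $f_*$ given by these formulas for $|x|\ge1$, and put
$T=i\{\,\cdot\,,\bar f_*\}$. The function $Tf_*$ is real, and it is positive for
$|x|\ge1$. Choose $\rho>0$ equal to $Tf_*$ outside a compact set. Apply
Proposition~\ref{P:move} to $e=Tf_*-\rho$ and $U=\{x<-2\}$. We get a compactly supported
$s_1$ such that $T(f_*+s_1)>0$ outside a compact subset of $U$.

The function $\IM Ts_1$ has compact support in $U$ and integral zero. It is therefore the
divergence of a vector field with compact support in $U$. Since $f_*$ is a local
diffeomorphism on $U$, every such divergence has the form $\IM Ts_2$ with
$s_2\in C_c^\infty(U)$. So $T(f_*+s_1-s_2)$ is real, and it is positive outside a compact
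subset of $U$.

For $x\le-1$ and a real function $\lambda(x)$, we have
\begin{equation}\label{E:lambda}
   T(\lambda f_*)=(2\lambda-\lambda')|f_*|^2 .
\end{equation}
Take $\lambda$ non-increasing, equal to a large constant $\Lambda$ for $x\le-2$ and to $0$
for $x\ge-1$. Then $s=f_*+s_1-s_2+\lambda f_*$ satisfies $Ts>0$, and $s=(1+\Lambda)f_*$ for
$x\ll0$. By \eqref{E:lambda}, still further to the left we may slowly change the factor
$1+\Lambda$ to $1$ without losing positivity.
\end{proof}

\subsection{The cascade}\label{SS:cascade}
Fix an integer $m_0>3R+3$. For $m\ge m_0$ define
\[
   x_{m_0}=c_{m_0}=1,\qquad x_{m+1}=x_m+m2^{-m},\qquad c_{m+1}=e^{-m}c_m,
\]
and let $x_\infty=\lim x_m<\infty$. The {\em zones} $|x-x_m|\le2^{1-m}R$ are disjoint. The
components of their complement in $[\frac12,x_\infty)$ will be called {\em gaps}. On the
$m$-th zone and the two adjacent gaps, set
\[
   (f_\circ,s_\circ)(x,y)=c_m\,(f_*,s_*)\big(2^{m-1}(x-x_m),\,2^{m-1}y\big).
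\]
On the gap between $x_m$ and $x_{m+1}$, both definitions give
$f_\circ=s_\circ=c_me^{-2^m(x-x_m+iy)}$.

Extend $f_\circ$ to a generic function on $-1\le x<x_\infty$, such that
$y\mapsto f_\circ(0,y)$ is an immersed figure eight. Thus $\partial_yf_\circ(0,y)$ has no
zeros and has winding number zero.

Consider the step function equal to $2^m$ on $[x_m,x_{m+1})$ and to $2^{m_0-1}$ for
$x<1$. Smooth it in each zone by one fixed monotone profile which preserves the integral.
Let $t(x)$ be a primitive of the result, and put
\[
   \ell=1/t',\qquad a=e^{-t}.
\]
These are the local wavelength and amplitude of $f_\circ$. The function $\ell$ is halved
only once while $t$ increases by $m$. Consequently, if $\ell$ is regarded as a function of
$t$, then
\begin{equation}\label{E:slow}
   \ell(t_1)/\ell(t_2)\le C_\eps\, e^{\eps(t_2-t_1)}\qquad
   \text{for all } t_2\ge t_1,\ \eps>0 .
\end{equation}

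\subsection{A tube around a totally real torus}\label{SS:tube}
Every coordinate ball in $M$ contains a totally real torus with trivial normal bundle, for
instance a small product of circles in coordinates adapted to $J$ at one point. Let
$(\theta,\xi)\in T^2\times\CC$, $\xi=\xi_1+i\xi_2$, be coordinates near it. Total reality
means that $\bp(d\xi_1)$ and $\bp(d\xi_2)$ are linearly independent. Hence we can choose
frames of $\LL$ and $\Lambda^{0,2}\otimes\LL$ near the torus in which
$\la\bq(d\xi_1),\bp(d\xi_2)\ra=i$. The form $\la\bq(\cdot),\bp(\cdot)\ra$ is
skew-symmetric on real covectors. So the terms of $T_fs$ in which both $f$ and $s$ are
differentiated in $\xi$ add up to
$i(s_{\xi_1}\bar f_{\xi_2}-s_{\xi_2}\bar f_{\xi_1})$.

For small $\delta>0$, put $\xi=\delta\zeta$ and $\zeta=e^{x+iy}$, and let
\[
   \Omega=T^2\times\{|\zeta|<e^{x_\infty}\}.
\]
We regard $f=f_\circ$ as a section of $\LL$ over $\Omega\cap\{x\ge-1\}$. Let $Y$ be the
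vector field of $T_f$.

\begin{Prop}\label{P:collar}
For small $\delta$ the following statements hold.
\begin{enumerate}
\item[(a)] On $\Omega\cap\{x\ge-1\}$ we have $Pf\ne0$, and there is a combination $Z$ of
iterated brackets of horizontal fields such that $Zx>0$.
\item[(b)] The restriction of $Y|\zeta|^2$ to $\{x=0\}$ is a null-homotopic map to
$\CC\setminus\{0\}$.
\item[(c)] There is a smooth section $s$ over $\Omega\cap\{x\ge\frac12\}$ with $T_fs>0$,
such that the endomorphism \eqref{E:sigma} is bounded above and below and satisfies
{\rm(C3)}. Both $f$ and $s$ vanish to infinite order at $\partial\Omega$.
\end{enumerate}
\end{Prop}

\begin{proof}
We write $O(w)$ for a function all of whose derivatives with respect to
$\ell\partial_x,\ell\partial_y,\partial_\theta$ are bounded by constant multiples of $w$,
uniformly in $\delta$. The coefficients of a first order operator always refer to
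$1,\ell\partial_x,\ell\partial_y,\partial_\theta$. By construction,
\[
   f_\circ,s_\circ=O(a),\qquad |df_\circ|\ge c\,a/\ell,\qquad
   i\{s_\circ,\bar f_\circ\}\ge c\,a^2/\ell^2 .
\]
Since $f$ does not depend on $\theta$,
\[
   T:=|\xi|^2\,T_f=i\{\,\cdot\,,\bar f_\circ\}
   +\big(\text{an operator with coefficients }O(\delta a/\ell)\big).
\]
For small $\delta$, these formulas give (b) and the inequality $Pf\neq0$.

Let $A_I$ be the operators of Subsection~\ref{SS:scalar} associated with
$T\circ(\ell^2/a)$. Up to operators with coefficients $O(\delta\ell)$, they have the form
$w\mapsto\Div(wZ_I)$. Here $Z_1,Z_2$ are, up to sign, the Hamiltonian fields of
$\RE f_\circ,\IM f_\circ$ multiplied by $\ell^2/a$, and the $Z_I$ are their brackets. All
zones are rescaled copies of one compact model, and in the gaps $f_\circ$ is an
exponential. Hence the brackets of length at most three span the tangent space
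uniformly, and $\ell\partial_x=\sum\gamma_IZ_I$ with $\gamma_I=O(1)$. By \eqref{E:R},
\begin{equation}\label{E:transport}
   \IM T\Big(\frac{\ell^2}{a}\,\R w\Big)=\sum_IA_I(\gamma_Iw)
   =\partial_x(\ell w)+\mathcal Ew .
\end{equation}
Here $\mathcal E$ is a real operator of first order with coefficients $O(\delta\ell)$, and
$\R$ is a polynomial in operators with coefficients $O(1)$. The vector field of the
operator \eqref{E:transport} is the field $Z$ required in (a).

For $x\ge\frac12$ we have $\IM Ts_\circ=O(\delta a^2/\ell)$. We look for $w=v/\ell$ such
that \eqref{E:transport} equals $-\IM Ts_\circ$. Since $\ell\partial_x=\partial_t$, this
equation can be written as
\[
   \partial_tv+\mathcal E'v=e,\qquad e=O(\delta e^{-2t}),
\]
where $\mathcal E'$ has coefficients $O(\delta\ell)$ and does not contain $\partial_t$.
First cut $e$ off at a large value of $t$, and solve along the characteristics with $v=0$
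beyond this value. Let $v_j$ be the vector formed by the derivatives of $v$ of order at
most $j$ with respect to $\ell\partial_y,\partial_\theta$. Along a characteristic,
\[
   |dv_j/dt|\le\big(j\,|\partial_t\log\ell|+C_j\ell\big)|v_j|+C_j\delta e^{-2t}.
\]
The function $\ell$ is monotone, and $\int\ell\,dt=\int dx<\infty$. So Gronwall's inequality
and \eqref{E:slow} yield
\[
   |v_j(t)|\le C_j'\,\delta\int_t^\infty\Big(\frac{\ell(t)}{\ell(t')}\Big)^je^{-2t'}dt'
   \le C_j''\,\delta e^{-2t}.
\]
The derivatives in $t$ are estimated from the equation. Removing the cut-off by the
Arzel\`a--Ascoli theorem, we obtain a solution $v=O(\delta a^2)$. Set
\[
   s=s_\circ+\frac{\ell^2}{a}\,\R w=s_\circ+O(\delta a\ell).
\]
Then $Ts$ is real, and $Ts\ge ca^2/(2\ell^2)$ for small $\delta$. On the other hand,
$\delta|Pf|$ and $\delta|Qs|$ are at most $Ca/\ell$. Hence \eqref{E:sigma} is bounded above
and below. By \eqref{E:slow}, $a\ell^{-j}\to0$ for every $j$, so $f$ and $s$ vanish to
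infinite order at $\partial\Omega$.

It remains to check (C3). Take coordinates $z$ centered at a point of $\partial\Omega$. In
the gaps,
\[
   -\frac{\ell}{f}\,Pf=\bp(dx+i\,dy)+o(1),\qquad
   -\frac{\ell}{f}\,Qs=\bq(dx+i\,dy)+o(1)\qquad (x\to x_\infty).
\]
So $\sigma$ and $\Pi$ have limits $\sigma_0$ and $\Pi_0$ as $z\to0$ through the gaps. The
zones have density zero at $x_\infty$, because the $m$-th gap is longer than the $m$-th
zone by a factor comparable to $m$.

Choose a real covector $\eta$ such that $\bp(dx)$ and $\bp(\eta)$ are orthogonal and of equal
length with respect to $\sigma_0$. For $\psi=dx\pm i\eta$ we then have
$\la\sigma_0\bp(\psi),\bp(\bar\psi)\ra=0$. This means that $\sigma_0\bp(\psi)=c\,\bq(\psi)$
for some $c\in\CC$. The two vectors $\bp(dx\pm i\eta)$ are independent, so for one of the
signs $\Pi_0\bp(\psi)\ne0$. Regard $\psi$ as a linear function of $z$. For a cut-off
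function $\vartheta$ equal to $1$ near zero, put
\[
   (f',s')=r^{-1}\vartheta(z/r)\,e^{\psi(z)/r}\,(1,c).
\]
As $r\to0$, the norms of $\Pi Pf'$ and $\D_\sigma(f',s')$ in $L^2(\Omega)$ converge to the
norms of
\[
   \vartheta e^\psi\,\Pi_0\bp(\psi)\qquad\text{and}\qquad
   e^\psi\big(\sigma_0\bp(d\vartheta)-c\,\bq(d\vartheta)\big)
\]
on the half-space $\RE\psi<0$. Dilating $\vartheta$, we make the ratio of these limits
arbitrarily large.
\end{proof}

\section{The interior of a cell. Proof of Proposition~\ref{P:cell}}\label{S:cell}

We place the tube $\Omega$ of Subsection~\ref{SS:tube} in a small ball consisting of
non-integrable points. We fix $\delta$ as in Proposition~\ref{P:collar}.

\subsection{A Morse function}
At any point we can choose coordinates $z\in\CC^2$ and frames in which the principal parts
of $P$ and $Q$ at that point are
\[
   P_0f=(\partial_{\bar z_1}f,\ \partial_{\bar z_2}f),\qquad
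   Q_0s=(\partial_{z_2}s,\ -\partial_{z_1}s).
\]
Perturb $|\zeta|^2$ slightly near $\zeta=0$, using a Morse function on $T^2$ with one
local minimum. We get a Morse function $\varphi$ on $\Omega$ with exactly one local
minimum, such that $\{\varphi\le1\}=\{|\zeta|\le1\}$.

We may assume that at each critical point the Hessian $H$ and the matrix $JH$ generate the
Lie algebra $\mathfrak{gl}_4(\RR)$. Indeed, this is a Zariski open condition on a symmetric
matrix $H$, so it suffices to give one example. Choose an orthonormal basis in which $J$
is left multiplication by the quaternion $(\mathbf i+\mathbf j+\mathbf k)/\sqrt3$. All
off-diagonal entries of $J$ are then non-zero. Let $H$ be positive and diagonal, with
pairwise distinct differences of eigenvalues. The components of $JH$ in the eigenspaces
of $\operatorname{ad}H$ give all off-diagonal matrix units. Together with $H$, these
generate $\mathfrak{gl}_4(\RR)$.

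Fix a critical point and coordinates $z$ centered at it. Let $\varphi_0(z)$ be the quadratic
part of $\varphi$, and let $B\subset\CC^2$ be a ball about the origin. The next lemma is the
only place in the construction where non-integrability is used.

\begin{Lem}\label{L:local}
For small $r>0$ there are smooth sections $f,s$ near $r\bar B$ such that $Pf=Qs$ and
$s_r(z):=r^{-2}s(rz)$ converges to $2-\varphi_0$ in $C^\infty(\bar B)$ as $r\to0$.
\end{Lem}

\begin{proof}
The form $-Q_0\varphi_0$ has linear coefficients, so $c=-Q_0^*Q_0\varphi_0$ is a constant.
By \eqref{E:dbar2}, there is a section $f_1$ with $Pf_1(0)=0$ and $\p^2f_1(0)=c$. The
linear part of $Pf_1$ differs from $-Q_0\varphi_0$ by a linear form which is $\p$-closed on
$\CC^2$. Such a form is the image under $P_0$ of a quadratic polynomial. Subtracting this
polynomial from $f_1$, we achieve $Pf_1=-Q_0\varphi_0+O(|z|^2)$.

Put $s_1=2r^2-\varphi_0$. Then $r^{-1}(Pf_1-Qs_1)(rz)\to0$ in $C^\infty$ on compact sets.
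The rescaled operators $\D_1$ converge to the constant coefficient elliptic operator
$(f,s)\mapsto P_0f-Q_0s$. Hence, for small $r$, they have uniformly bounded right inverses
$L^2(2B)\to H^1(2B)$. We use these to remove the error. By interior regularity, the
rescaled correction tends to zero in $C^\infty(\bar B)$.
\end{proof}

\subsection{The operator $T_f$ near a critical point}\label{SS:shell}
In the rescaled coordinates, $T_f$ becomes an operator $T_r=Y_r+b_r$, and
\[
   T_r\ \longrightarrow\ T_0=Y_0=-\sum_j\frac{\partial\varphi_0}{\partial\bar z_j}\,
   \frac{\partial}{\partial z_j}\qquad\text{in } C^\infty(\bar B).
\]
The real and imaginary parts of $Y_0$ are constant multiples of the linear vector fields
$Hz$ and $JHz$. So their iterated brackets span the space of all linear fields $Az$. The
adjoint of such a field is $-Az-\operatorname{tr}A$, and for $z\ne0$ the map
$A\mapsto(Az,\operatorname{tr}A)$ is onto $\RR^4\oplus\RR$. Thus $T_0$ is full away from the
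origin. Moreover, $Y_0\varphi_0<0$ away from the origin.

Choose a smaller concentric ball $B'\subset B$. At the minimum of $\varphi$ we require
that $\bar B'\subset\{\varphi_0<\frac14\}$ and $\{\varphi_0\le4\}\subset B$. For small $r$ we
conclude that:
\begin{itemize}
\item on the {\em shell} $r(\bar B\setminus B')$ the operator $T_f$ is full and
$Y\varphi\ne0$; in particular, the interior of the shell lies in a single orbit;
\item $Pf$ has exactly one zero in $r\bar B$, since after rescaling it is $C^1$-close to
the linear isomorphism $-Q_0\varphi_0$.
\end{itemize}

\begin{Lem}\label{L:source}
Let the critical point be the minimum of $\varphi$. For small $r$ there is a section $s_+$
with compact support in $rB$ such that $Qs_+=Pf$ near $r\bar B'$, $T_fs_+\ge0$ everywhere,
and $T_fs_+>0$ on $U=r\{\frac12<\varphi_0<1\}$.
\end{Lem}

\begin{proof}
We work in the rescaled coordinates. Put $\psi=3-\varphi_0$. Choose a smooth function $S$
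with $S=0$ for $\psi\le0$, $S=\psi-1$ for $\psi\ge2$, and $0<S\le CS'$ on $(0,3]$.

On $\{\frac14\le\varphi_0\le4\}$ set $\gamma=Y_0\psi>0$ and $\beta_r=\gamma/Y_r\psi$. Then
$\beta_r\to1$. The vector field of the operator $\gamma^{-1}T_r\circ\beta_r$ takes the value
$1$ on $\psi$, and its term of order zero tends to zero in $C^\infty$. Apply
Lemma~\ref{L:lens} in the coordinates given by the flow of the real part of this field.
For small $r$ we obtain a function $\tilde s_r=\beta_r(S+iv)$ which vanishes for
$\varphi_0\ge3$, satisfies $T_r\tilde s_r>0$ for $\frac14\le\varphi_0<3$, and converges to
$S(\psi)$ in $C^\infty$.

On $\{\frac12\le\varphi_0\le1\}$ both $\tilde s_r$ and $s_r$ converge to $2-\varphi_0$, and
$T_0(2-\varphi_0)>0$. Pass from $s_r$ on the inside to $\tilde s_r$ on the outside by a
fixed cut-off in this region, and call the result $\hat s_r$. The function
$w_r=\IM T_r\hat s_r$ is supported in the region and tends to zero in $C^\infty$. Since
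$T_0$ is full there, the operators $\R_r$ in \eqref{E:inverse} can be chosen with
coefficients bounded in $C^\infty$. For small $r$, the function $\hat s_r-\R_rw_r$ has the
required properties.
\end{proof}

We now fix $r$ small enough for all the critical points.

\subsection{The section $f$}
So far $f$ is defined near $\Omega\cap\{x\ge0\}$ and near the balls $r\bar B$. We extend it
to $\Omega$ so that
\begin{equation}\label{E:relation}
   Y\varphi=\la\bq(d\varphi),Pf\ra\ne0\qquad\text{on}\quad
   \{|\zeta|\le1\}\setminus\textstyle\bigcup rB' .
\end{equation}

We use Gromov's theorem on ample relations (\cite[\S2.4]{Gr}, \cite[Ch.~18]{EM}). An open
condition on the 1-jets of sections of a vector bundle is {\em ample} if it has the following
property. In each affine space of jets with a given value and a given restriction to a
tangent hyperplane, every component of the set of jets satisfying the condition has the
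whole space as its convex hull. Suppose that a section of the jet bundle satisfies an
ample condition, and is the jet of a smooth section near a closed set. The theorem states
that there is a smooth solution which agrees with that section near the closed set.

On each such affine space, the complex conjugate of the expression in \eqref{E:relation} is
an affine function of one complex variable. So the condition defines the empty set, the
whole plane, or a punctured plane. It is therefore ample.

By Proposition~\ref{P:collar}(b), and because the spheres $r\partial B$ are simply
connected, the given values of $Y\varphi$ extend to a function without zeros. Since
$d\varphi\ne0$, the expression in \eqref{E:relation} is a surjective function of the first
derivatives of $f$. So the extension is realized by a section of the jet bundle which
agrees with the given jets. Gromov's theorem now provides $f$. The only zeros of $Pf$ in
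$\Omega$ are the ones in the balls $rB'$.

\subsection{The section $s$}
Let $X=\Omega\setminus\bigcup r\bar B'$. We claim that every orbit of $T_f$ in $X$ meets the
set $U$ of Lemma~\ref{L:source}. By Proposition~\ref{P:collar}(a), every orbit meets
$\{|\zeta|\le1\}$. There we follow the horizontal field $-\RE(Y/Y\varphi)$, along which
$\varphi$ decreases with unit speed, until we approach one of the balls $r\bar B'$. The
orbit then contains the interior of the corresponding shell. If the critical point is the
minimum, we are done. Otherwise the shell contains a point at which $\varphi$ is smaller
than everywhere on $r\bar B'$. We continue from this point and never return to this ball.
After finitely many steps we reach the shell of the minimum.

Choose a smooth section $s_1$ over $\Omega$ which agrees with the section of
Proposition~\ref{P:collar}(c) near $\partial\Omega$, and with the sections of
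Lemma~\ref{L:local} near the balls $r\bar B'$. Let $\rho$ be a positive function on $X$
equal to $T_fs_1$ outside a compact set. By Proposition~\ref{P:move}, there are
$s_2\in C_c^\infty(X)$ and $e'\in C_c^\infty(U)$ with
\[
   T_f(s_1+s_2)-e'\ge\rho .
\]
The operator $T_f$ is full on $U$. With $\R$ as in \eqref{E:inverse}, set
\[
   s=s_1+s_2-\R(\IM e')+\Lambda s_+ .
\]
The function $e'-T_f\R(\IM e')$ is real and has compact support in $U$. Hence $T_fs>0$ on
$X$ for large $\Lambda$. Near each ball $r\bar B'$ we have $Qs=cPf$, where $c=1$ or
$c=1+\Lambda$.

Define $\sigma$ by \eqref{E:sigma} on $X$ and by $\sigma=c$ near the balls, and patch these
definitions by a partition of unity. The equation $\sigma Pf=Qs$ is preserved, so (C1)
holds. Condition (C2) holds on the shells. The bounds on $\sigma$, condition (C3), and the
smoothness of $f,s$ extended by zero follow from Proposition~\ref{P:collar}(c). This proves
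Proposition~\ref{P:cell}. \hfill$\square$

\section{Variations of a configuration. Proof of Proposition~\ref{P:generic}}
\label{S:generic}

We need two local lemmas. The first provides variations which preserve a given solution.

\begin{Lem}\label{L:syzygy}
Let $T=Y+b$, where $\IM Y$ has no zeros. Every non-empty open set contains a non-empty open
subset $U$ on which there is a differential operator $B$ with the following properties:
$TBw$ is real for real $w$, and the principal symbol of $B$ is a non-zero polynomial at
every point of $U$.
\end{Lem}

\begin{proof}
Let $C_j=(\operatorname{ad}A_1)^jA_2$. The adjoints $C_j^*$ are sections of a bundle of
finite rank. Take the largest $j$ for which $C_0^*,\dots,C_{j-1}^*$ are independent at some
point of the open set. Near that point, $C_j=\sum_{k<j}C_k\circ\gamma_k$ with smooth real
$\gamma_k$. Expanding the commutators, we obtain $A_1B_1+A_2B_2=0$. Here $B_1,B_2$ are real
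operators of order at most $j$, and $B_2=(-A_1)^j$ up to terms of lower order. Put
$B=B_1+iB_2$.
\end{proof}

\begin{Lem}\label{L:symbol}
Let $L_0,L_1,L_2$ be differential operators on an open set $U$, with $L_0$ elliptic between
bundles of equal rank. Suppose that for every real $w\in C_c^\infty(U)$ there is $u$ with
\[
   L_0u=L_1w,\qquad L_2u=0,\qquad \|u\|_{L^2(U)}\le C\|w\|_{C^k},
\]
where $C$ and $k$ are fixed. Then the principal symbols $l_0,l_1,l_2$ satisfy
$l_2\,l_0^{-1}\,l_1=0$.
\end{Lem}

\begin{proof}
Let $G$ be a properly supported parametrix of $L_0$. Then $L_2GL_1w=L_2(GL_0-1)u$, and
$GL_0-1$ is smoothing. So all derivatives of $L_2GL_1w$ are bounded on compact sets by
multiples of $\|w\|_{C^k}$. Apply this to the real and imaginary parts of
$\vartheta e^{i\lambda\eta\cdot z}$, where $\vartheta$ is a cut-off function and
$\lambda\to\infty$. It follows that the principal symbol of $L_2GL_1$ vanishes.
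\end{proof}

\subsection{Minimal configurations}
Let $\D^i_\sigma$ be the composition of $\D_\sigma$ with the restriction to
$L^2(\Omega_i)$. Its image is closed and has finite codimension. The orthogonal complement
$\K_i$ of the image consists of the elements of $\Hh_\sigma$ which vanish outside
$\Omega_i$. Among all configurations of $N$ cells, call {\em minimal} those for which
\[
   \dim\Hh_\sigma+\sum_i\dim\K_i
\]
is smallest. We show that every minimal configuration has the properties stated in
Proposition~\ref{P:generic}.

Write $f=\sum f_i$ and $s=\sum s_i$. Consider variations
$\sigma_\lambda=\sigma+\lambda\dot\sigma$, where $\dot\sigma$ is smooth and Hermitian, of
three types.
\begin{enumerate}
\item[(I)] $\dot\sigma$ has compact support in $V\setminus\bigcup\bar\Omega_i$.
\item[(II)] $\dot\sigma=\tau\Pi$, where $\tau$ is real and has compact support in
$\{Pf\ne0\}$.
\item[(III)] $\dot\sigma Pf=Q\dot s$, where $\dot\sigma$ and $\dot s$ have compact support in
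$\{Pf\ne0\}$. In this case $s$ is replaced by $s+\lambda\dot s$.
\end{enumerate}
Every $\dot s$ with such support, for which $T_f\dot s$ is real, occurs in (III). One can
take
\[
   \dot\sigma=\frac{\la\,\cdot\,,Pf\ra Q\dot s+\la\,\cdot\,,Q\dot s\ra Pf}{|Pf|^2}
   -\frac{T_f\dot s}{|Pf|^4}\,\la\,\cdot\,,Pf\ra Pf .
\]

For small $\lambda$ each variation gives a configuration. The dimensions of $\Hh_\sigma$ and
$\K_i$ are upper semicontinuous. By minimality they are constant, and the new
configuration is minimal again.

Let $\D'$ denote either $\D_\sigma$ or $\D^i_\sigma$. By its cokernel we mean $\Hh_\sigma$ or
$\K_i$, respectively. Since the corank is constant, the orthogonal projections onto the
kernel and the cokernel are differentiable in $\lambda$. Their derivatives at $\lambda=0$
are bounded by $C\|\dot\sigma\|_{L^\infty}$. Differentiating the relation of orthogonality
between the image and the cokernel, we get
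\begin{equation}\label{E:first}
   \int\la\dot\sigma Pf',\alpha\ra=0
\end{equation}
for all $(f',s')\in\Ker\D'$ and all $\alpha$ in the cokernel of $\D'$.

\begin{Lem}\label{L:alternative}
Let the configuration be minimal, and let $\D'$ be $\D_\sigma$ or $\D^i_\sigma$. Suppose
that $\Pi Pf'\not\equiv0$ on $\Omega_i$ for some $(f',s')\in\Ker\D'$. Then every element
$\alpha$ of the cokernel of $\D'$ vanishes on $\Omega_i$.
\end{Lem}

\begin{proof}
Choose a small ball $U$ with $\bar U\subset\Omega_i$, such that $Pf\ne0$ and $\Pi Pf'\ne0$ on
$\bar U$. We may assume that the operator $B$ of Lemma~\ref{L:syzygy} for $T_f$ is defined
near $\bar U$. By \eqref{E:first} for variations of type (II), $\Pi\alpha=0$ on $U$. Thus
$\alpha=\kappa Pf$ on $U$ for a smooth function $\kappa$.

Now take the variation of type (III) with $\dot s=Bw$, where $w\in C_c^\infty(U)$ is real.
Let $\alpha_\lambda$ and $(f'_\lambda,s'_\lambda)$ be the projections of $\alpha$ and
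$(f',s')$ to the new cokernel and kernel. By interior regularity, $\Pi Pf'_\lambda\ne0$ on
$\bar U$ for small $\lambda$. So the preceding argument gives $\Pi\alpha_\lambda=0$ on $U$.
The derivative $\dot\alpha$ at $\lambda=0$ therefore satisfies, on $U$,
\[
   Q^*\dot\alpha=0,\qquad P^*\sigma\dot\alpha=-P^*\kappa QBw,\qquad\Pi\dot\alpha=0 .
\]

Apply Lemma~\ref{L:symbol} with $L_0=(Q^*,P^*\sigma)$ and $L_2=\Pi$. The inverse of the
symbol of $L_0$ sends $(0,1)$ to a non-zero multiple of $\bp(\eta)$, and
$\Pi\bp(\eta)\ne0$ for generic $\eta$. So the principal symbol of the scalar operator
$P^*\kappa Q$ vanishes, whatever its order. In other words,
\[
   0=P^*\kappa Q=\kappa\,(\p^2)^*+[P^*,\kappa]\,Q\qquad\text{on }U .
\]
By \eqref{E:dbar2}, the first order symbol of the first term on the right is antilinear in
$\eta^{1,0}$. That of the second term is linear in $\eta^{1,0}$. Hence both vanish. The
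vectors $\bq(\eta)$ span the fiber, so $[P^*,\kappa]=0$, and then $\kappa\,(\p^2)^*=0$.
Since $U$ consists of non-integrable points, $\kappa=0$. By unique continuation,
$\alpha=0$ on $\Omega_i$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:generic}(a)}
Suppose that $\Pi Pf'=0$ on $\Omega_i$ for all $(f',s')\in\Ker\D^i_\sigma$. Since
$\D^i_\sigma$ has closed image, we would then have
$\|\Pi Pf'\|_{L^2(\Omega_i)}\le C\|\D^i_\sigma(f',s')\|$ for all pairs $(f',s')$. This
contradicts (C3). Hence $\K_i=0$ by Lemma~\ref{L:alternative}.

Let $\alpha\in\Hh_\sigma$ vanish on a non-empty open set. By unique continuation, $\alpha$
vanishes on some $\Omega_i$ or on the connected set $M'=M\setminus\bigcup\bar\Omega_j$. In the
first case, near $\partial\Omega_i$ the form $\alpha$ satisfies the equations for the smooth
weight which extends $\sigma|_{M'}$. So in both cases $\alpha=0$ on $M'$. It follows that
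$\alpha\in\bigoplus\K_j=0$. \hfill$\square$

\subsection{Proof of Proposition~\ref{P:generic}(b)}
Since $N>\chi$, there is a non-zero $\alpha\in\Hh_\sigma$. By (a), it vanishes on no open
set. Let $(f',s')\in\Ker\D_\sigma$. Hermitian endomorphisms span all endomorphisms over
$\CC$. So \eqref{E:first} for variations of type (I) shows that $Pf'=0$ on
$V\setminus\bigcup\bar\Omega_i$. By Lemma~\ref{L:alternative}, on the set $\{Pf\ne0\}$ we have
\begin{equation}\label{E:parallel}
   Pf'=\kappa Pf,\qquad Qs'=\kappa Qs
\end{equation}
for a smooth function $\kappa$. This holds for every element of the kernel in every minimal
configuration. We show that $\kappa$ is locally constant.

Let $U\Subset\{Pf\ne0\}$ and $B$ be as in Lemma~\ref{L:syzygy}, and take the variation of
type (III) with $\dot s=Bw$. Let $(\dot f',\dot s')$ be the derivative of the projection of
$(f',s')$ to the new kernel. By \eqref{E:parallel},
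\[
   \Pi P\dot f'=0,\qquad \D_\sigma(\dot f',\dot s')=-\dot\sigma Pf'=-\kappa Q\dot s
   \qquad\text{on }U.
\]
The second equation can be rewritten as
\[
   \D_\sigma(\dot f',\ \dot s'-\kappa\dot s)=\bq(d\kappa)\,Bw .
\]
The first component of the inverse symbol of $\D_\sigma$ sends a vector $v$ to a non-zero
multiple of $\la v,\bp(\eta)\ra$. Hence Lemma~\ref{L:symbol}, with $L_2=(\Pi P,0)$, gives
$\la\bq(d\kappa),\bp(\eta)\ra=0$ for generic $\eta$. So $\bq(d\kappa)=0$ on $U$. The union of
such sets $U$ is dense, and therefore $\partial\kappa=0$ on $\{Pf\ne0\}$.

The equation $\sigma Pf=Qs$, the relations \eqref{E:parallel}, and the properties of the
symbols just used are symmetric under the exchange of $(P,f,\sigma)$ and
$(Q,s,\sigma^{-1})$. We may thus repeat the argument, varying $f$ and $\sigma^{-1}$ linearly
in $\lambda$ and keeping $s$ fixed. These variations also give configurations for small
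$\lambda$, because (C2) is an open condition. We obtain $\bp(d\kappa)=0$, that is,
$\p\kappa=0$.

By (C1), the set $\Omega_i\cap\{Pf\ne0\}$ is connected. So $\kappa$ equals a constant
$\kappa_i$ on it. Then $P(f'-\sum\kappa_if_i)=0$ almost everywhere on $V$. Since $\sigma=1$
outside $V$, this means that $(f',s')-\sum\kappa_i(f_i,s_i)\in K_V$. Finally, $K_V\cap E=0$
by (C1). \hfill$\square$

\end{document}
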